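# Overlap forces reaction: a short proof that stirring speeds up chemical reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Kiselev proved that an absorbing reaction in a stirred fluid takes place within the enhanced dissipation time plus the reaction time. We derive their main theorem, its multi-species version and their theorem for shear flows from one elementary lemma. The lemma says that if the *non-reacting* solutions overlap for long enough, then a fixed fraction of the overlapping mass reacts. No mixing estimate for the nonlinear system is needed. The proof is self-contained, gives explicit constants, and extends the shear theorem to unequal diffusivities.

## 1. Setting and known results

Let $\mathbb T^2$ be the torus of unit area. Let $u(t,x,y)$ be a divergence-free velocity field, bounded on bounded time intervals. As in [HK], we work with classical solutions of

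$$
\partial_t n_\alpha+u\cdot\nabla n_\alpha=\nu_\alpha\Delta n_\alpha-\sum_\beta \epsilon_{\alpha\beta}\,n_\alpha n_\beta,
\qquad 0\le n_\alpha(0)\in C^2(\mathbb T^2). \tag{1}
$$

There are finitely many species, with $\nu_\alpha>0$ and $\epsilon_{\alpha\beta}\ge0$. The densities remain nonnegative, so the masses $m_\alpha(t)=\int n_\alpha(t)$ are nonincreasing. Put $M=\sum_\alpha m_\alpha$.

The *two-species system* is the case $\alpha\in\{1,2\}$ with both reaction terms equal to $-\epsilon n_1n_2$, where $\epsilon>0$. In this case the two species always lose the same amount of mass.

A *passive solution* is a solution of $\partial_t f+u\cdot\nabla f=\nu\Delta f$. Following [CKRZ, HK], call $u$ *$d(\nu)$-relaxation enhancing* if there are $K\ge1$ and $\delta,\nu_0>0$ such that, for $\nu\le\nu_0$, every passive solution of mean zero satisfies

$$
\|f(t)\|_2\le K e^{-\lambda(\nu)(t-s)}\|f(s)\|_2\quad(0\le s\le t),
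\qquad \lambda(\nu)=\delta\, d(\nu)>0. \tag{2}
$$

A *relaxation enhancing shear* is a field $u=(v(y),0)$ for which (2) is required only when the average $\langle f\rangle=\int f\,dx$ vanishes identically. The definitions in [HK] also require $\nu/d(\nu)\to0$, which we do not use.

Put $\Theta=\max_\alpha |\log\nu_\alpha|/d(\nu_\alpha)$. The results of He and Kiselev [HK, Theorems 1.1–1.3] are as follows.

**(I) Two species.** Let $u$ be relaxation enhancing, $\epsilon\le1$ and $m_1(0)\le m_2(0)$. If $m_1\ge1/B$ on $[0,T]$, then on that interval

$$
m_1(t)\le\frac43\,m_1(0)\exp\Big(-\frac{t}{C(u)\,B\,(\Theta+\epsilon^{-1})}\Big).
$$

They write a sum of two terms in place of $\Theta$, which changes only $C(u)$. The statement must be read with $B\ge1$, since it fails as $B\to0$ (see Section 4). Theorem 1 below holds for every $B>0$.

**(II) Several species.** Let $u$ be relaxation enhancing, and put $\epsilon_*=\min_\alpha\max_\beta\epsilon_{\alpha\beta}$. Suppose that

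$$
\min_\alpha m_\alpha\ge 1/B_1\quad\text{and}\quad \min_\alpha m_\alpha\ge M/B_2\qquad\text{on }[0,T]. \tag{3}
$$

Then on that interval

$$
M(t)\le C_1(B_2)\,M(0)\exp\Big(-\frac{t}{C_2(B_1,B_2,u)\,(\Theta+\epsilon_*^{-1})}\Big).
$$

**(III) Shear flows.** Consider two species in a relaxation enhancing shear, with $\nu_1=\nu_2\le\nu_0$ and $\lambda=\lambda(\nu_1)$. Put

$$
W=\int\min\{\langle n_1(0)\rangle,\langle n_2(0)\rangle\}\,dy,\qquad N=\|n_1(0)\|_2+\|n_2(0)\|_2 .
$$

Then each species loses mass at least $W/12$ by the time

$$
\frac1\lambda\log\Big(C\Big(\frac{\epsilon N}{\lambda}+1\Big)\frac NW\Big)+\frac C\epsilon\max\Big\{1,\frac1W\Big\}.
$$

I know of no proofs of (I)–(III) other than the original ones. The recent paper [AKT] studies the different problem of reaction networks with transport noise. It cites [HK] as the only earlier work known to its authors on enhanced dissipation for reaction–diffusion systems.

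## 2. Results and what is new

For a relaxation enhancing flow, put $\nu_*=\min\{\nu_0,1/2\}$ and

$$
\tau(\nu)=\begin{cases}1+\lambda(\nu)^{-1}\log(8K/\sqrt\nu),&\nu\le\nu_*,\\ 32/\nu,&\nu>\nu_*,\end{cases}
\qquad\qquad \tau=\max_\alpha\tau(\nu_\alpha).
$$

Directly from this definition,

$$
\tau\le C(u)\,(1+\Theta). \tag{4}
$$

**Theorem 1.** Consider two species in a relaxation enhancing flow, with $m_1(0)\le m_2(0)$. If $B>0$ and $m_1\ge1/B$ on $[0,T]$, then

$$
m_1(t)\le\frac43\,m_1(0)\exp\Big(-\frac{t}{4\tau+16B/\epsilon}\Big),\qquad 0\le t\le T.
$$

**Theorem 2.** Consider (1) in a relaxation enhancing flow, with $\epsilon:=\max_{\alpha,\beta}\epsilon_{\alpha\beta}>0$. If (3) holds, then

$$
M(t)\le\frac43\,M(0)\exp\Big(-\frac{t}{B_2\,(4\tau+16B_1/\epsilon)}\Big),\qquad 0\le t\le T.
$$

**Theorem 3.** Consider two species in a relaxation enhancing shear, with $\nu_1\le\nu_2\le\nu_0$ and $W>0$. Put $\kappa=\sqrt{\nu_1/\nu_2}$ and $\lambda=\min_\alpha\lambda(\nu_\alpha)$. Then each species loses mass at least $\kappa W/4$ by the time

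$$
\frac1\lambda\log\frac{4KN}{\kappa W}+\frac4{\epsilon\kappa W}.
$$

These theorems imply (I)–(III); the constants are compared in Section 4.

**The simplification.** The original proofs show that the *reacting* densities become well mixed and then estimate their correlation.

- For (I), and again for (II), they prove a nonlinear enhanced dissipation estimate for $n_\alpha-m_\alpha$. They split these fluctuations into positive and negative parts, bound the cross terms, and close a differential inequality for the mass.
- For (III), they introduce an auxiliary one-dimensional reaction system and prove a stability lemma for it. They also derive an evolution identity for its overlap, using analyticity and a sum over the zeros of a solution of the heat equation.

Lemma 4 below replaces all of these steps. It uses the fact that $\int\min\{n_\alpha,n_\beta\}$ gives a lower bound for the reaction rate and, unlike $\int n_\alpha n_\beta$, is stable under errors in $L^1$. It can therefore be estimated on passive solutions.

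The argument also gives more. Theorem 2 has the largest reaction coefficient in place of $\epsilon_*$. Theorem 3 removes $\epsilon$ from the logarithm and improves $1/12$ to $1/4$. It also allows $\nu_1\ne\nu_2$, a case where He and Kiselev remark that one of their key lemmas fails.

**What is retained.** The comparison with passive solutions, the use of Nash's smoothing argument [N], and the final iteration are as in [HK]. Inequality (6) below appears at the end of their shear proof, applied to the auxiliary system. Lemma 5 is a known type of linear estimate; compare [HK, Lemma 2.1] and [IZ, Proposition 2.2]. All of these are proved here.

## 3. Proofs

### 3.1. Overlap forces reaction

The *overlap* of two nonnegative functions on $\mathbb T^2$ is

$$
\omega(f,g)=\int\min\{f,g\}.
$$

The minimum is 1-Lipschitz in each argument, so

$$
\omega(f,g)\ge\omega(F,G)-\|f-F\|_1-\|g-G\|_1. \tag{5}
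$$

Since $fg\ge\min\{f,g\}^2$, the Cauchy–Schwarz inequality gives

$$
\int fg\ge\omega(f,g)^2. \tag{6}
$$

Given a starting time $s\ge0$, let $p_\gamma$ denote the passive solution with diffusivity $\nu_\gamma$ and $p_\gamma(s)=n_\gamma(s)$.

**Lemma 4.** Let $\alpha,\beta$ be species, possibly equal, with $\epsilon_{\alpha\beta}=\epsilon>0$. Let $\mu>0$, $a\ge s$ and $b=a+4/(\epsilon\mu)$. If

$$
\omega(p_\alpha(t),p_\beta(t))\ge 3\mu/4\qquad\text{for }a\le t\le b,
$$

then one of these species loses mass at least $\mu/4$ during $[s,b]$.

*Proof.* Suppose that both lose less than $\mu/4$. The maximum principle gives $n_\gamma\le p_\gamma$, and $p_\gamma$ conserves mass. Hence, for $\gamma\in\{\alpha,\beta\}$ and $s\le t\le b$,

$$
\|p_\gamma(t)-n_\gamma(t)\|_1=m_\gamma(s)-m_\gamma(t)<\mu/4 .
$$

By (5), $\omega(n_\alpha,n_\beta)\ge\mu/4$ on $[a,b]$. Integrating (1) and using (6), we get

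$$
m_\alpha(s)-m_\alpha(b)\ \ge\ \epsilon\int_a^b\!\!\int n_\alpha n_\beta\ \ge\ \epsilon\cdot\frac4{\epsilon\mu}\cdot\frac{\mu^2}{16}=\frac\mu4,
$$

a contradiction. ∎

### 3.2. Passive densities become uniform

**Lemma 5.** Let $u$ be relaxation enhancing. Let $\rho$ be a passive solution with diffusivity $\nu$ such that $\rho(s)$ is a probability density. Then $\|\rho(t)-1\|_1\le1/8$ for all $t\ge s+\tau(\nu)$.

*Proof.* Put $E=\|\rho-1\|_2^2=\sum_{k\ne0}|\hat\rho(k)|^2$. Since $\|\rho-1\|_1\le\sqrt E$, it suffices to show that $E(t)\le1/64$.

We have $|\hat\rho(k)|\le\int\rho=1$, and at most $8R^2$ points of $\mathbb Z^2$ satisfy $0<|k|\le R$. With $R^2=E/16$, at least half of $E$ therefore comes from $|k|>R$. The energy identity gives

$$
E'=-2\nu\|\nabla\rho\|_2^2\le-2\nu\cdot4\pi^2\cdot\frac E{16}\cdot\frac E2\le-2\nu E^2 .
$$

Thus $E(t)\le1/(2\nu(t-s))$, which settles the case $\nu>\nu_*$. If $\nu\le\nu_*$, apply (2) to $\rho-1$ from time $s+1$. For $t\ge s+\tau(\nu)$ this gives

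$$
\sqrt{E(t)}\le K\nu^{-1/2}e^{-\lambda(\nu)(t-s-1)}\le 1/8 .\qquad ∎
$$

### 3.3. Proof of Theorems 1 and 2

Choose $\alpha,\beta$ with $\epsilon_{\alpha\beta}=\epsilon$. Fix $s\in[0,T]$ and put $\mu=\min\{m_\alpha(s),m_\beta(s)\}$. For $\gamma\in\{\alpha,\beta\}$, the function $\rho_\gamma=p_\gamma/m_\gamma(s)$ is a passive probability density, and $p_\gamma\ge\mu\rho_\gamma$. By Lemma 5 and (5) with $F=G=1$,

$$
\omega(p_\alpha,p_\beta)\ge\mu\,\omega(\rho_\alpha,\rho_\beta)\ge\mu\Big(1-\frac18-\frac18\Big)=\frac{3\mu}4\qquad\text{for }t\ge s+\tau .
$$

By Lemma 4, one of the two species loses mass at least $\mu/4$ between the times $s$ and $s+\tau+4/(\epsilon\mu)$.

In Theorem 1 both species lose the same mass, so $\mu=m_1(s)\ge1/B$. Hence

$$
m_1(s+L)\le\Big(1-\frac14\Big)m_1(s),\qquad L=\tau+4B/\epsilon .
$$

In Theorem 2 we have $\mu\ge1/B_1$ and $\mu\ge M(s)/B_2$, where necessarily $B_2\ge1$. Hence

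$$
M(s+L)\le\Big(1-\frac1{4B_2}\Big)M(s),\qquad L=\tau+4B_1/\epsilon .
$$

For $t\le T$, iterate $\lfloor t/L\rfloor$ times from $s=0$ and use monotonicity of the mass. Both theorems follow, because $(1-\theta)^{\lfloor t/L\rfloor}\le\frac43e^{-\theta t/L}$ for $0<\theta\le\frac14$. ∎

### 3.4. Proof of Theorem 3

Take $s=0$, $\mu=\kappa W$ and $a=\lambda^{-1}\log(4KN/\mu)$. Then $a>0$, since $W\le N$. Let $g=\min_\alpha\langle n_\alpha(0)\rangle$, viewed as a periodic function on $\mathbb R$.

The average $\langle p_\alpha\rangle$ solves the heat equation in $y$ with diffusivity $\nu_\alpha$. The heat kernel $H_r(y)=(4\pi r)^{-1/2}e^{-y^2/(4r)}$ satisfies $H_{\nu_\alpha t}\ge\kappa H_{\nu_1t}$ for $\alpha=1,2$. Thus

$$
\langle p_\alpha(t)\rangle=H_{\nu_\alpha t}*\langle n_\alpha(0)\rangle\ge\kappa\,H_{\nu_1t}*g\qquad(\alpha=1,2).
$$

The right side has mass $\kappa W=\mu$, so $\omega(\langle p_1\rangle,\langle p_2\rangle)\ge\mu$.

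The remainder $p_\alpha-\langle p_\alpha\rangle$ is a passive solution with zero $x$-average, and its initial $L^2$ norm is at most $\|n_\alpha(0)\|_2$. By (5) and (2),

$$
\omega(p_1,p_2)\ge\mu-\sum_\alpha\|p_\alpha-\langle p_\alpha\rangle\|_1\ge\mu-KNe^{-\lambda t}\ge\frac{3\mu}4\qquad\text{for }t\ge a .
$$

Lemma 4 now gives the theorem, since both species lose the same mass. ∎

## 4. Comparison with the original statements

Nothing in this section is used in the proofs above.

**Recovering (I)–(III).** For $\epsilon\le1$, inequality (4) gives

$$
4\tau+16B/\epsilon\le C(u)\max\{1,B\}\,(\Theta+\epsilon^{-1}).
$$

So Theorem 1 implies (I), with the same prefactor $4/3$ and no smallness condition on the diffusivities. In the same way, Theorem 2 implies (II) for $\epsilon_*\le1$, because $\max_{\alpha,\beta}\epsilon_{\alpha\beta}\ge\epsilon_*$. Theorem 3 with $\kappa=1$ implies (III) with $C=4K$. The cases $\epsilon_*=0$ of (II) and $W=0$ of (III) assert nothing beyond monotonicity of the mass.

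**Reaction coefficients larger than 1.** The bounds $\epsilon,\epsilon_*\le1$ served only to absorb the term $1$ in (4). They are unnecessary if some $\nu_\alpha\le\nu_*$, which includes the regime of small diffusivities treated in [HK]. Indeed, $\Theta\ge c(u)>0$ in that case.

To see this, let $\nu\le\nu_*$ and let $f$ be the passive solution starting from $\phi=\sqrt2\sin2\pi x$. Then $\|f\|_2\le1$, so for $t\le1$,

$$
\Big|\frac d{dt}\int f\phi\Big|=\Big|\int f\,(u\cdot\nabla\phi+\nu\Delta\phi)\Big|\le D:=2\pi\sup_{t\le1}\|u(t)\|_\infty+4\pi^2 .
$$

Therefore $\|f(1/(2D))\|_2\ge1/2$, and (2) gives $\delta d(\nu)\le2D\log(2K)$. Since $|\log\nu|\ge\log2$, we get $\Theta\ge c(u)$. Thus $\tau\le C(u)\Theta$, and the time scale in Theorem 1 is at most $C(u)\Theta+16B/\epsilon$ for all $B,\epsilon>0$. This is also the scale that the proof in [HK] produces.

**Why (I) needs $B$ bounded below.** Take $\nu_1=\nu_2$, $\epsilon=1$ and $n_\alpha(0)=A\sigma_\alpha$, where $\sigma_1\ne\sigma_2$ are smooth probability densities. Then $n_1-n_2=Af$, where $f$ is the passive solution starting from $\sigma_1-\sigma_2$. Hence

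$$
2m_1(t)=m_1(t)+m_2(t)\ge A\|f(t)\|_1 .
$$

Fix $t>0$ with $f(t)\ne0$; any small $t$ will do. For any given $B>0$, we have $m_1\ge1/B$ on $[0,t]$ once $A$ is large. The estimate in (I) then yields

$$
\|f(t)\|_1\le\frac83\exp\Big(-\frac{t}{C(u)\,B\,(\Theta+1)}\Big). \tag{7}
$$

Letting $B\to0$ would force $f(t)=0$, a contradiction. For small $B$, the factor $B$ should multiply only the reaction time, as it does in Theorem 1.

With $B=1$, (7) shows that (I) itself contains an $L^1$ mixing estimate for passive densities, uniform in the initial data. In this sense the linear input, Lemma 5, cannot be avoided.
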